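\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sym}{\mathrm{Sym}_0}
\newcommand{\mO}{\mathcal O}
\newcommand{\mR}{\mathcal R}
\newcommand{\mB}{\mathcal B}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mJ}{\mathcal J}
\newcommand{\mQ}{\mathcal Q}
\newcommand{\rp}{\mathrm p}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\title{Effective rheology of suspensions of micro-swimmers:\\ optimal error and exact range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
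We study the Stokes flow around $N$ self-propelled spheres of volume fraction $\lambda$. For particles at distance at least $cN^{-1/3}$ from each other, Girodroux-Lavigne proved that the limit flow obeys Einstein's viscosity law with an active stress, up to an error $O(\lambda^{5/3})$. We replace the separation assumption by a moment bound on near contacts. Along subsequences, the limit then solves a local effective system with no remainder, whose coefficients we estimate pointwise. For separated particles this gives the optimal error $O(\lambda^2)$ in $\dot W^{1,p}$ for all $1<p<\infty$. We also find the optimal errors under the usual relaxed assumptions. Under the moment bound, we prove that the first-order law holds if and only if the proportion of particles with a neighbour within a bounded number of radii tends to zero. The threshold for the order of the moment is sharp.
\end{abstract}

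\noindent\textbf{MSC:} 35Q35, 35B27, 76T20, 76D07.

\section{Introduction}

Swimming particles modify the rheology of a fluid in two ways. Their rigidity multiplies the viscosity by Einstein's factor $1+\frac52\lambda$, and their propulsion creates an \emph{active stress}. Both effects are computed on a single particle. One would like to know for which configurations of many particles the resulting law is correct, and how accurate it is. The closest rigorous results are the following.

\begin{itemize}
\item For passive spheres at distance at least $cN^{-1/3}$, Einstein's law is justified in \cite{HW,NS}, and the term of order $\lambda^2$ is analysed in \cite{GVH,GVM}. G\'erard-Varet and H\"ofer \cite{GVRH} obtain an error $O(\lambda^{1+\delta})$ from a uniform gap between the spheres and a bound on the number of close pairs.

\item Girodroux-Lavigne \cite{GL} derives the active stress for deterministic configurations of swimmers. The error is $O(\lambda^{5/3})$ under the strong separation, and $O(\lambda^{1+\delta})$ under assumptions similar to those of \cite{GVRH}. These are the results that we improve.

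\item For stationary ergodic passive suspensions, Duerinckx and Gloria prove homogenization \cite{DG1}, and Einstein's formula with optimal errors that depend on the statistics of pairs \cite{DG2}. The uniform gap can be replaced by a moment of order $3/2$ of the inverse gaps \cite{D1}, or by moments of the size of clusters \cite{DG3}.

\item Bernou, Duerinckx and Gloria \cite{BDG} treat stationary ergodic active suspensions with a uniform gap and bounded swimming forces, including the dilute regime. Duerinckx \cite{D2} treats the dynamics of strongly separated swimmers when $\lambda\log N\ll1$, with an error $\lambda^2|\log\lambda|\log N+N^{-1/3}$ on the velocity.
\end{itemize}

\subsection{Model and assumptions}

We use the model of \cite{GL}. The particles $B_i=\overline{B(x_i,a)}$, $1\le i\le N$, have disjoint interiors and lie in a fixed compact set. The volume fraction $\lambda=\frac43\pi a^3N$ does not depend on $N$. Particle $i$ has an orientation $\rp_i\in\mathcal S^2$ and exerts a point force of intensity $k_f=\alpha\pi\mu a^2$ at $x_{f,i}=x_i+a\beta\rp_i$, where $\alpha\in\R$ and $\beta>1$. With $\Omega_N=\R^3\setminus\bigcup_iB_i$, the velocity vanishes at infinity and solves
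\begin{equation}\label{micro}
\left\{\begin{aligned}
-\mu\Delta u_N+\nabla p_N&=g_N-k_f\textstyle\sum_i\delta_{x_{f,i}}\rp_i,\quad \dv u_N=0&&\text{in }\Omega_N,\\
Du_N&=0&&\text{in }B_i,\\
\textstyle\int_{\partial B_i}\sigma(u_N,p_N)n&=-k_f\rp_i-\textstyle\int_{B_i}g_N,\\
\textstyle\int_{\partial B_i}\sigma(u_N,p_N)n\times(x-x_i)&=-\textstyle\int_{B_i}g_N\times(x-x_i).
\end{aligned}\right.
\end{equation}
Here $D$ is the symmetric gradient and $\sigma(u,p)=2\mu Du-p\,\mathrm{Id}$.

Let $H$ be the space of divergence-free fields $v\in L^6(\R^3)$ with $\nabla v\in L^2$, with scalar product $(v,w)=\int Dv:Dw$. Let $V_N=\{v\in H: Dv=0\text{ on }\bigcup_iB_i\}$. For $\Psi\in L^{6/5}$, the \emph{passive solution} $\phi_N^\Psi\in V_N$ is defined by $2\mu(\phi^\Psi_N,v)=\int\Psi\cdot v$ for all $v\in V_N$. Testing \eqref{micro} with it gives, for $\Psi\in C_c^\infty$,
\begin{equation}\label{dual}
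\int u_N\cdot\Psi=\int g_N\cdot\phi_N^\Psi+\sum_i\ell_i(\phi^\Psi_N),\qquad \ell_i(v):=k_f\,\rp_i\cdot\big(v(x_i)-v(x_{f,i})\big).
\end{equation}
This identity determines $u_N$. We take it as the definition when particles touch, or when some $x_{f,i}$ lies in a particle.

\medskip\noindent\textbf{Assumptions.} We always assume that
\begin{equation}\tag{H1}\label{H1}
\frac1N\sum_i\delta_{(x_i,\rp_i)}\rightharpoonup f(x,\rp)\,dx\,d\rp,
\end{equation}
where $f$ is bounded and $\rho=\int f\,d\rp$ vanishes outside a bounded open set $\mO$ of volume one. Put $d_i=\min_{j\ne i}|x_i-x_j|$. The main theorem of \cite{GL} assumes
\begin{equation}\tag{H2}\label{H2}
d_i\ge cN^{-1/3}\quad\text{for all }i.
\end{equation}
Its relaxed version assumes, with $M>2\beta$, the two conditions
\begin{gather}
d_i\ge Ma\quad\text{for all $i$, for some }M>2,\tag{H2$'$}\label{H2a}\\
\#\{i: d_i\le\eta N^{-1/3}\}\le C\eta^\gamma N\quad\text{for all $\eta>0$, for some }\gamma>0.\tag{H2$''$}\label{H2b}
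\end{gather}

We need less. Call \emph{clusters} the connected components of the graph in which $i\sim j$ when $|x_i-x_j|<3a$. Let $n_i$ be the cardinality of the cluster of $i$, and let $\varrho_i$ be the distance from $x_{f,i}$ to its \emph{second} closest particle. Set
\[
\tau_i=\min\Big\{\frac{d_i}{d_i-2a},\,n_i^{15}\Big\}+\frac a{\varrho_i},\qquad \omega_i=\frac{a^3}{d_i^3}\,\tau_i .
\]
Our only assumption besides \eqref{H1} is
\begin{equation}\tag{H3}\label{H3}
\limsup_{N\to\infty}\frac1N\sum_i\tau_i^s\le K\quad\text{for some }s>1,\ K<\infty .
\end{equation}
If $B_j$ is the closest particle to $x_{f,i}$, then $d_j-2a\le2\varrho_i$, and each $j$ arises from boundedly many $i$. Hence the $\tau_i$ are bounded under \eqref{H2a}, and \eqref{H3} follows from any moment of order $s>1$ of the inverse gaps $a/(d_i-2a)$. Assumption \eqref{H3} also allows contacts inside clusters of moderate size. It holds for random hard spheres at low density, see Section \ref{sec:random}. The exponent $15$ is not optimized.

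\medskip\noindent\textbf{Aim of the study.} For an accumulation point $u_\lambda$ of $(u_N)$, define the remainder $\mR_\lambda$, acting on divergence-free fields, by
\begin{equation}\label{first}
-2\mu\dv\big((1+\tfrac52\lambda\rho)Du_\lambda\big)+\nabla p_\lambda=g+\lambda\dv\sigma_1+\mR_\lambda,
\end{equation}
where $g=\lim g_N$ and\footnote{In \cite{GL} the factor $\alpha$ is printed both in $\sigma_1$ and in $\mJ$. It should appear once, see \eqref{work}.}
\[
\sigma_1=\alpha\mJ\int_{\mathcal S^2}\big(\rp\otimes\rp-\tfrac13\mathrm{Id}\big)f\,d\rp,\qquad \mJ=\frac{3\mu}4\Big(\beta-\frac52\beta^{-2}+\frac32\beta^{-4}\Big).
\]
Let $\bar u\in H$ solve \eqref{first} without remainder. For $1\le p<\infty$, let $\|\mR_\lambda\|_{-1,p}$ be the best constant in $|\langle\mR_\lambda|\psi\rangle|\le C\|D\psi\|_{L^{p'}}$, for divergence-free $\psi\in C_c^\infty$. Theorem 1.2 of \cite{GL} states that $\|\mR_\lambda\|_{-1,p}\le C\lambda^{5/3}$ for $1<p\le\frac32$ under \eqref{H1}--\eqref{H2}. We determine the true size of $\mR_\lambda$, and when it is $o(\lambda)$.

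\medskip\noindent\textbf{Main results.} Let $\Sym$ be the five-dimensional space of trace-free symmetric matrices. Our first result does not require $\lambda$ to be small.

\begin{theorem}\label{thm1}
Assume \eqref{H1} and \eqref{H3}. Every subsequence has a further subsequence along which
\[
\frac1N\sum_i\omega_i\delta_{x_i}\rightharpoonup\kappa\,dx,\qquad \frac1N\sum_{i:\,d_i\le Ra}\delta_{x_i}\rightharpoonup\rho_R\,dx\quad(R=2,3,\dots),
\]
with $\kappa\in L^s$ vanishing outside $\mO$, and along which the following holds. There are measurable fields $A(x)\ge I$ of symmetric operators on $\Sym$ and $\Sigma(x)\in\Sym$ such that, whenever $g_N\to g$ in $L^{6/5}$, the solution $u_N$ converges strongly in $L^p_{loc}$, for all $p<3$, to a solution $u_\lambda\in H$ of
\begin{equation}\label{exact}
-2\mu\dv(A\,Du_\lambda)+\nabla p_\lambda=g+\dv\Sigma .
\end{equation}
The errors $A':=A-(1+\frac52\lambda\rho)I$ and $\Sigma':=\Sigma-\lambda\sigma_1$ satisfy, almost everywhere and for all $R$,
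\begin{gather}
|A'|\le C\lambda\kappa,\qquad|\Sigma'|\le C|\alpha|\mu\lambda\kappa,\label{upper}\\
\tr A'\ge\tfrac{25}2(\lambda\rho)^2+c_R\lambda\rho_R.\label{lower}
\end{gather}
Here $C$ depends only on $\beta$, and $c_R>0$ only on $R$.
\end{theorem}

In the next statements $\lambda$ varies, while $f,\alpha,\beta,\mu$ and the constants in the assumptions are fixed. We call $g$ \emph{regular} if $g\in L^{6/5}\cap L^{3+\eps}$ for some $\eps>0$, and we always assume $g_N\to g$ in $L^{6/5}$.

\begin{theorem}\label{thm2}
Let $g$ be regular and $1\le p<\infty$. Assume \eqref{H1} and \eqref{H2a}; if $p=1$, \eqref{H3} may replace \eqref{H2a}. For small $\lambda$, every accumulation point satisfies
\[
\|\mR_\lambda\|_{-1,p}\le C\lambda\,\bar\omega_p,\qquad\bar\omega_p:=\limsup_{N\to\infty}\Big(\frac1N\sum_i\omega_i^p\Big)^{1/p}.
\]
In particular $\|\mR_\lambda\|_{-1,p}\le C\lambda^2$ under \eqref{H2}. Under \eqref{H2a}--\eqref{H2b},
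\[
\|\mR_\lambda\|_{-1,p}\le C\eps_{p,\gamma}(\lambda),\qquad
\eps_{p,\gamma}(\lambda):=\begin{cases}\lambda^{1+\gamma/(3p)}&\text{if }\gamma<3p,\\ \lambda^2|\log\lambda|^{1/p}&\text{if }\gamma=3p,\\ \lambda^2&\text{if }\gamma>3p.\end{cases}
\]
For $p>1$ the same bounds hold for $\|\nabla(u_\lambda-\bar u)\|_{L^p}$.
\end{theorem}

The rates $\eps_{p,\gamma}$ also improve the passive result of \cite{GVRH}. For $\gamma=3$, that result gives an exponent below $4/3$ for $p<4/3$, while we obtain $1+1/p$ for all $p>1$.

Close pairs are known to be able to alter the first-order law, see the discussions in \cite{DG2,D2}. By \eqref{lower} their effects can never cancel, which leads to a characterization.

\begin{theorem}\label{thm3}
Assume \eqref{H1} and \eqref{H3}. The following are equivalent.
\begin{enumerate}
\item[(a)] For every regular $g$, $\|\mR_\lambda\|_{-1,1}=o(\lambda)$, uniformly over the accumulation points.
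\item[(b)] For every $R$, $\displaystyle\lim_{\lambda\to0}\limsup_{N\to\infty}\tfrac1N\#\{i:d_i\le Ra\}=0$.
\end{enumerate}
\end{theorem}

Neither the rates nor the condition $s>1$ can be improved.

\begin{theorem}\label{thm4}
(i) Let $\alpha\ne0$, $g=0$ and $\gamma>0$. There are configurations satisfying \eqref{H1}, \eqref{H2a} and \eqref{H2b} for which $\|\mR_\lambda\|_{-1,p}\ge c_p\,\eps_{p,\gamma}(\lambda)$ for each $1\le p<\infty$ and small $\lambda$. There are configurations satisfying \eqref{H1}--\eqref{H2} for which $\|\mR_\lambda\|_{-1,p}\ge c_p\lambda^2$.

(ii) Let $\alpha=0$. There are $g\in C_c^\infty$, $c>0$ and configurations of disjoint spheres, satisfying \eqref{H1} and condition (b), for which $\|D(u_\lambda-\bar u)\|_{L^2}\ge c$ for all small $\lambda$. They satisfy the bound in \eqref{H3} for every $s<1$ uniformly in $\lambda$, and for $s=1$ at each fixed $\lambda$. Theorem \ref{thm1} fails for them, even if $\kappa$ denotes the density of the absolutely continuous part of the limit measure.
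\end{theorem}

\begin{remark}
The proof of Theorem \ref{thm1} follows the compactness method of Murat and Tartar \cite{MT}, localized by blow-up as in \cite{FM}. The threshold $s>1$ comes from the Sobolev inequality on slices, an idea used for elliptic problems with unbounded coefficients in \cite{BCD,BS}. Comparison with one-particle problems is used for random suspensions in \cite{DG2}, and \cite{BDG} expresses the active stress as the work of the swimming forces on passive correctors. The first term in \eqref{lower} corresponds to the Hashin--Shtrikman bound \cite{HS}. We obtain the second by bounding the defect in that inequality from below.
\end{remark}

\noindent\textbf{Paper organization.} Section \ref{sec:split} replaces the point forces by a square integrable stress. Section \ref{sec:local} builds a dilute approximation and proves a div-curl result. Theorem \ref{thm1} is proved in Section \ref{sec:proof1}, and Theorems \ref{thm2} and \ref{thm3} in Section \ref{sec:proof2}. Section \ref{sec:comments} contains the proof of Theorem \ref{thm4} and the random example. Two lemmas are proved in the appendices.

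\section{Splitting of the solution}\label{sec:split}

\subsection{Notation and classical facts}

As $\tau_i\ge1$, we may assume $s\le2$. We define $m\ge4$ by $\frac1s+\frac2m=1$. Let $E_1,\dots,E_5$ be an orthonormal basis of $\Sym$. Throughout, $N$ is large. For $\theta\in C_c$, H\"older's inequality and \eqref{H1} give
\[
\limsup_N\Big|\frac1N\sum_i\omega_i\theta(x_i)\Big|\le\bar\omega_p\|\theta\|_{L^{p'}(\rho\,dx)}\qquad(p>1).
\]
Since $\bar\omega_s<\infty$, the densities $\kappa$ and $\rho_R$ exist after extraction, they vanish outside $\mO$, and
\begin{equation}\label{kappa}
\|\kappa\|_{L^p}\le\|\rho\|_\infty^{1/p'}\bar\omega_p\qquad(p\ge1).
\end{equation}

Put $b=\beta+3$. We call particle $i$ \emph{isolated} if $d_i\ge8ba$. Then $1\le\tau_i\le2$. For the other particles, $1\le\tau_i\le C\omega_i$. In Sections \ref{sec:split} and \ref{sec:local} we replace $d_i$ by $\min(d_i,N^{-1/6})$. This changes $\omega_i$ by $O(N^{-1/2})$ and leaves $\kappa$ unchanged. We use three classical facts.

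\medskip\noindent$\bullet$ \emph{Extension.} Let $\mB$ be a ball of radius $R$, let $1<q<\infty$, and let $y\in W^{1,q}(\mB)$ be divergence-free. Korn's inequality and the Bogovskii operator \cite[Section III.3]{Galdi} give a divergence-free $\tilde y\in W^{1,q}_0(2\mB)$, linear in $y$, such that
\begin{equation}\label{ext}
\tilde y-y\text{ is a rigid motion in }\mB,\qquad\|\nabla\tilde y\|_{L^q}\le C\|Dy\|_{L^q(\mB)}.
\end{equation}

\noindent$\bullet$ \emph{Local regularity.} Let $\frac32<t\le2$, and let $\mathcal K$ be empty or a closed ball of radius at least $1$. Suppose that $v\in H^1(B(0,1))$ vanishes on $\mathcal K$ and solves the Stokes equations with force $\Psi\in L^t$ in $B(0,1)\setminus\mathcal K$. By the interior and boundary $W^{2,t}$ estimates \cite[Sections IV.4--5]{Galdi}, $v$ is continuous and, uniformly in $\mathcal K$,
\begin{equation}\label{reg}
|v(0)|\le C_t\big(\|v\|_{H^1(B(0,1))}+\|\Psi\|_{L^t(B(0,1))}\big).
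\end{equation}

\noindent$\bullet$ \emph{One sphere in a straining flow.} For $E\in\Sym$, let $w[E](x)=-Ex$ for $|x|\le a$, and
\[
w[E](x)=-\frac52a^3\frac{E:x\otimes x}{|x|^5}x-a^5\frac{Ex}{|x|^5}+\frac52a^5\frac{E:x\otimes x}{|x|^7}x\quad\text{for }|x|>a.
\]
Then $\Delta w[E]=-\frac53a^3\nabla(E:\nabla^2|x|^{-1})$ for $|x|>a$, and (see \cite[Section 2]{GVM})
\begin{equation}\label{one}
(w[E],\phi)=-\frac52\int_{B(0,a)}E:D\phi\qquad\text{for all }\phi\in H .
\end{equation}
Evaluating $w[E]$ at $a\beta\rp_i$ and using $k_fa=\frac{3\alpha\mu\lambda}{4N}$, we find
\begin{equation}\label{work}
\ell_i\big(Ex+w[E](\cdot-x_i)\big)=-\frac\lambda N\,\alpha\mJ\,E:\rp_i\otimes\rp_i .
\end{equation}

\subsection{Approximation of the point forces}

Let $Q_i=B(x_i,R_i)$, with $R_i=d_i/4$ if $i$ is isolated and $R_i=ba$ otherwise. These balls have bounded overlap. Let $X_i$ be the space of elements of $V_N$ that vanish outside $Q_i$.

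\begin{lemma}\label{lem:force}
Let $\frac32<t\le2$. If $v\in V_N$ satisfies $2\mu(v,\phi)=\int\Psi\cdot\phi$ for all $\phi\in X_i$, then
\[
|\ell_i(v)|\le C(\beta,t)\,|\alpha|\Big(\mu(a^3\omega_i)^{1/2}\|Dv\|_{L^2(Q_i)}+a^{4-3/t}\|\Psi\|_{L^t(Q_i)}\Big).
\]
\end{lemma}

\begin{proof}
By scaling we take $a=1$, $2\mu=1$ and $x_i=0$. Since $\ell_i$ vanishes on rigid motions, we may assume $\|v\|_{H^1(B(0,b))}\le Ce$, where $e=\|Dv\|_{L^2(B(0,b))}$. The rigid motions of the particles contained in $B(0,b)$ are then $O(e)$. In particular $|v(0)|\le Ce$.

Let $\varrho=\min(\varrho_i,1)\ge1/\tau_i$. The ball $B(x_{f,i},\varrho)$ meets at most one particle, and this particle lies in $B(0,b)$. We subtract its rigid motion from $v$ and apply \eqref{reg} at scale $\varrho$. With the embedding $H^1\subset L^6$, this gives $|v(x_{f,i})|\le C\varrho^{-1/2}e+C\|\Psi\|_{L^t(Q_i)}$. In the original variables,
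\begin{equation}\label{crude}
|\ell_i(v)|\le C|\alpha|\Big(\mu(a^3\tau_i)^{1/2}\|Dv\|_{L^2(B(x_i,ba))}+a^{4-3/t}\|\Psi\|_{L^t(Q_i)}\Big).
\end{equation}
This proves the lemma if $i$ is not isolated. If $i$ is isolated, then $R=R_i\ge2b$, and it remains to show that
\begin{equation}\label{lip}
e\le CR^{-3/2}\|Dv\|_{L^2(Q_i)}+C\|\Psi\|_{L^t(Q_i)}.
\end{equation}
For $\phi\in H$, let $\tilde\phi$ be the extension \eqref{ext} of $\phi|_{B_i}$. Define $z\in H$ by $(z,\phi)=(v,\tilde\phi)-\int\Psi\cdot\tilde\phi$. Then $\|Dz\|_{L^2}\le C\|Dv\|_{L^2(Q_i)}+C\|\Psi\|_{L^t(Q_i)}$. If $\phi$ is supported in $Q_i$, then $\phi-\tilde\phi\in X_i$. So $v_0=v-z$ solves the Stokes equations with force $\Psi$ in the whole ball $Q_i$. Also, $z$ is orthogonal to the fields that are rigid on $B_i$. Hence $(z,z)=(z,\tilde z)$ and
\[
\|Dz\|_{L^2}\le C\|Dz\|_{L^2(B_i)}=C\|Dv_0\|_{L^2(B_i)} .
\]
Thus $e\le C\|Dv_0\|_{L^2(B(0,b))}$. Let $v_1$ be the Stokes flow in $\R^3$ with force $\Psi1_{Q_i}$. Its gradient is bounded in $L^{3t/(3-t)}$ by $C\|\Psi\|_{L^t(Q_i)}$. The field $D(v_0-v_1)$ is biharmonic in $Q_i$, so it is bounded on $B(0,R/2)$ by $CR^{-3/2}\|D(v_0-v_1)\|_{L^2(Q_i)}$. These bounds give \eqref{lip}.
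\end{proof}

Let $\Pi_i$ be the orthogonal projection of $V_N$ onto $X_i^\perp$. We have $\|D\Pi_iv\|_{L^2(Q_i)}\le\|Dv\|_{L^2(Q_i)}$. By Lemma \ref{lem:force} with $\Psi=0$ and the Riesz theorem, there is $S_i\in L^2(Q_i;\Sym)$ such that
\begin{equation}\label{Si}
\ell_i(\Pi_iv)=-\int_{Q_i}S_i:Dv\quad\text{for all }v\in V_N,\qquad\|S_i\|_{L^2}\le C|\alpha|\mu(a^3\omega_i)^{1/2}.
\end{equation}
We extend $S_i$ by zero and put $S^N=\sum_iS_i$, which is bounded in $L^2$. Define $r_N\in V_N$ by
\begin{equation}\label{rN}
\int(2\mu Dr_N+S^N):D\phi=\int g_N\cdot\phi\qquad\text{for all }\phi\in V_N .
\end{equation}

\begin{proposition}\label{prop:split}
The sequence $(r_N)$ is bounded in $H$, and $\|u_N-r_N\|_{L^p(\R^3)}\to0$ for $2\le p<3$.
\end{proposition}

\begin{proof}
The bound follows by taking $\phi=r_N$. Let $t=p'$ and $\Psi\in C_c^\infty$. By \eqref{dual}, \eqref{Si} and \eqref{rN},
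\[
\int(u_N-r_N)\cdot\Psi=\sum_i\ell_i(v_i),\qquad v_i=\phi^\Psi_N-\Pi_i\phi_N^\Psi\in X_i .
\]
Each $v_i$ satisfies the hypothesis of Lemma \ref{lem:force}. Testing with $v_i$ gives $\mu\|Dv_i\|_{L^2}\le CR_i^{5/2-3/t}\|\Psi\|_{L^t(Q_i)}$. As $\omega_i\le C\tau_i(a/R_i)^3$ and $R_i\ge a$, we get $|\ell_i(v_i)|\le C\tau_i^{1/2}a^{4-3/t}\|\Psi\|_{L^t(Q_i)}$. Since $p\ge2$, H\"older's inequality bounds the sum by
\[
Ca^{4-3/t}\Big(\sum_i\tau_i\Big)^{1/2}\|\Psi\|_{L^t}=O(a^{5/2-3/t})\|\Psi\|_{L^t}.
\]
The exponent is positive, and we conclude by duality.
\end{proof}

\section{Study of the local limits}\label{sec:local}

\subsection{Pointwise products}

Let $\mF$ be a vector space spanned by countably many sequences $X=(X_N)$ of $\Sym$-valued fields that converge weakly in $L^2_{loc}$, including the constants. After a diagonal extraction, $X_N:Y_N\,dx$ converges to a Radon measure for all $X,Y\in\mF$. Fix $\theta^0\ge0$ in $C^1_c((-1,1)^3)$ with integral one, and put
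\[
\langle X,Y\rangle_x=\lim_{r\to0}\lim_{N\to\infty}r^{-3}\int\theta^0\Big(\frac{\cdot-x}r\Big)X_N:Y_N,\qquad\|X\|_x^2=\langle X,X\rangle_x .
\]
Outside a single null set, this limit exists for all $X,Y\in\mF$ and is the density of the absolutely continuous part of the limit measure. It is a nonnegative symmetric bilinear form on $\mF$. If $X_N\rightharpoonup X_\infty$, then $\langle X,E\rangle_x=X_\infty(x):E$. If the limit of $|X_N|^2dx$ is absolutely continuous, then so is the limit of $X_N:Y_N\,dx$, by the Cauchy--Schwarz inequality.

Enlarging $\mF$, with a further extraction, does not change the products already defined. We always take $\mF$ to contain the sequences under discussion, among them $S=(S^N)$.

A sequence $z=(z_N)$ is \emph{admissible} if $z_N$ is divergence-free, rigid on each particle, and converges weakly in $H^1_{loc}$. We denote its limit by $z_\infty$. A sequence $J=(J_N)$, bounded in $L^2$, is a \emph{flux} if $\int J_N:D\phi=\int F_N\cdot\phi$ for all $\phi\in V_N$, where $F_N$ converges strongly in $L^{6/5}$.

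\subsection{The dilute approximation}

Call a cluster of $n\ge2$ particles \emph{tight} if it contains some $i$ with $d_i/(d_i-2a)>n^{15}$. In that case $n^{15}\le\tau_i$, so \eqref{H3} and $a\sim N^{-1/3}$ give
\begin{equation}\label{size}
a^2\max\{n^{10}:\ n\text{ is the cardinality of a tight cluster}\}\longrightarrow0 .
\end{equation}
We partition the particles into \emph{groups} $G$: the tight clusters, and singletons for all other particles. A singleton $\{i\}$ satisfies $d_i/(d_i-2a)\le3\tau_i$. Let $n_G=\#G$, and let $x_G$ be the centre of one particle of $G$. For a tight cluster, put $\mB_G=B(x_G,4n_Ga)$.

\begin{lemma}\label{lem:ext}
For each group there is a linear map $\mE_G$ on divergence-free fields with the following properties. The field $\mE_Gy\in H$ is supported in $\bigcup_{i\in G}B(x_i,2a)$, vanishes on the particles outside $G$, and satisfies $D\mE_Gy=Dy$ on the particles of $G$. Moreover,
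\begin{align}
\|\nabla\mE_Gy\|_{L^2}^2&\le C_q\,\tau_i\,a^{3-6/q}\|Dy\|^2_{L^q(B_i)}&&\text{if }G=\{i\},\ 3<q<\infty,\label{E1}\\
\|\nabla\mE_Gy\|_{L^2}^2&\le Cn_G^4\|Dy\|^2_{L^2(\mB_G)}&&\text{if $G$ is a tight cluster.}\label{E2}
\end{align}
\end{lemma}

Estimate \eqref{E1} is a case of \cite[Proposition 3.1]{D1}. We prove the lemma in Appendix \ref{appA}, by the same idea of cutting off a vector potential.

\begin{proposition}\label{prop:Z}
There are admissible sequences $Z^E$, linear in $E\in\Sym$, with limit $Ex$, such that for $|E|=1$, almost every $x$, and all admissible $z$ with $Dz\in\mF$,
\begin{gather}
\big|\|DZ^E\|_x^2-1-\tfrac52\lambda\rho\big|\le C\lambda\kappa,\label{Za}\\
|\langle DZ^E-E,Dz\rangle_x|\le C(\lambda\kappa)^{1/2}\|Dz\|_x,\label{Zb}\\
\|S\|_x\le C|\alpha|\mu(\lambda\kappa)^{1/2},\qquad|\langle S,DZ^E\rangle_x-\lambda\sigma_1:E|\le C|\alpha|\mu\lambda\kappa,\label{Zc}
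\end{gather}
with $C=C(\beta)$. The limits of $|DZ_N^E|^2dx$ and $|S^N|^2dx$ are absolutely continuous. For each divergence-free $\psi\in C_c^\infty$ there are $\psi_N\in V_N$ such that
\begin{equation}\label{Zd}
\psi_N\rightharpoonup\psi\ \text{ in }H,\qquad D\psi_N-\sum_k(D\psi:E_k)\,DZ^{E_k}_N\to0\ \text{ in }L^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $G=\{i\}$ with $i$ isolated. Put $U_G=B(x_i,d_i/2)$ and $w_i=w[E](\cdot-x_i)$. We cut off $w_i$ and correct the divergence in the annulus $U_G\setminus Q_i$. This gives $W_G[E]\in H$, equal to $w_i$ on $Q_i$ and zero outside $U_G$, with
\[
\|\nabla(W_G[E]-w_i)\|_{L^2}^2\le Ca^6d_i^{-3}\le Ca^3\omega_i .
\]
By \eqref{one}, $w_i$ is orthogonal to all fields that are rigid on $B_i$, in particular to $W_G[E]-w_i$. Hence $\|DW_G[E]\|_{L^2}^2=\frac52|B_i|+O(a^3\omega_i)$. If $\tilde z$ is the extension \eqref{ext} of $z_N|_{U_G}$, we also get $\int DW_G[E]:Dz_N=(W_G[E]-w_i,\tilde z)$. With $\omega_G=\sum_{i\in G}\omega_i$, it follows that
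\begin{equation}\label{res}
\Big|\int DW_G[E]:Dz_N\Big|\le C(a^3\omega_G)^{1/2}\|Dz_N\|_{L^2(U_G)} .
\end{equation}
For any other group, put $U_G=\bigcup_{i\in G}B(x_i,2a)$ and $W_G[E]=-\mE_G(Ex)$. Lemma \ref{lem:ext} with $q=4$ gives $\|\nabla W_G[E]\|^2_{L^2}\le Ca^3\omega_G$. So \eqref{res} holds again.

Set $Z_N^E=Ex+\sum_GW_G[E]$, which is rigid on all particles. The sets $U_G$ have bounded overlap. The set $U_G$ of an isolated particle meets no other $U_{G'}$ and no other $Q_j$. By \eqref{size}, the diameters of the $U_G$, $\mB_G$ and $Q_i$ tend to zero uniformly. Hence $\sum_GW_G[E]$ is bounded in $H$ and tends to zero in $L^2$, by Poincar\'e's inequality. Moreover, a fixed $\theta\in C_c$, $\theta\ge0$, may be treated as a constant on each of these sets, up to a total error $o(1)$.

We now sum over the groups, using $|B_i|\le Ca^3\omega_i$ for non-isolated $i$. We obtain
\[
\Big|\int\theta\,\big(|DZ^E_N|^2-1-\tfrac52\lambda\rho\big)\Big|\le C\lambda\int\theta\kappa+o(1),
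\]
and, by \eqref{res} and the Cauchy--Schwarz inequality,
\[
\Big|\int\theta\,(DZ_N^E-E):Dz_N\Big|^2\le C\lambda\int\theta\kappa\int\theta|Dz_N|^2+o(1).
\]
Likewise \eqref{Si} gives $\int\theta|S^N|^2\le C\alpha^2\mu^2\lambda\int\theta\kappa+o(1)$. This proves the absolute continuity. Letting $\theta$ concentrate at $x$ gives \eqref{Za}, \eqref{Zb} and the first bound in \eqref{Zc}.

After a cut-off far from the particles, $Z_N^E$ belongs to $V_N$. If $i$ is isolated, it is orthogonal to $X_i$ by \eqref{one}. So \eqref{Si} and \eqref{work} give
\[
\int S_i:DZ_N^E=-\ell_i(Z^E_N)=\frac\lambda N\alpha\mJ\,E:\rp_i\otimes\rp_i .
\]
On the union of the other $Q_i$, only non-isolated groups contribute to $Z^E_N$. The integral of $\theta|DZ_N^E|^2$ over this union is thus at most $C\lambda\int\theta\kappa+o(1)$. The second bound in \eqref{Zc} follows from \eqref{H1}, \eqref{Si} and the Cauchy--Schwarz inequality.

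Finally, let
\[
\psi_N=\psi+\sum_GW_G[D\psi(x_G)]-\sum_G\mE_G\big(\psi-D\psi(x_G)x\big)\in V_N .
\]
By Lemma \ref{lem:ext} and the uniform continuity of $D\psi$, the squared norm of the last sum is $o(1)\sum_ia^3\tau_i=o(1)$. This gives \eqref{Zd}.
\end{proof}

\subsection{A div-curl result}

\begin{proposition}\label{prop:dc}
Consider countably many fluxes and admissible sequences. For almost every $x$, every flux $J$ and every admissible $z$ in their linear spans satisfy
\begin{equation}\label{dc}
Dz_\infty(x)=0\quad\Longrightarrow\quad\langle J,Dz\rangle_x=0 .
\end{equation}
The same holds if there are no particles, that is, with $H$ in place of $V_N$.
\end{proposition}

\begin{proof}
Let $\mQ_r=x+(-r,r)^3$. In this proof, $O$ and $o$ refer to taking first $\limsup_N$ and then $r\to0$. We may assume that $\sum_ia^3\tau_i^s\delta_{x_i}$ converges. For almost every $x$,
\[
\int_{\mQ_{2r}}\big(|J_N|^2+|Dz_N|^2+|F_N|^{6/5}\big)+\sum_{x_i\in\mQ_{2r}}a^3\tau_i^s=O(r^3),
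\]
and $z_\infty$ is differentiable at $x$ in the $L^2$ sense \cite[Section 6.1]{EG}. Both properties pass from the generators to the linear spans. If $Dz_\infty(x)=0$, we may therefore subtract a rigid motion from $z_N$ so that $\|z_N\|_{L^2(\mQ_r)}=o(r^{5/2})$. By Korn's inequality, $\hat z=r^{-1}z_N(x+r\,\cdot)$ satisfies $\|\hat z\|_{H^1(\mQ)}=O(1)$ and $\|\hat z\|_{L^2(\mQ)}=o(1)$, where $\mQ=(-1,1)^3$.

\medskip\noindent$\bullet$ \emph{Choice of a cut-off.} For $k=1,2,3$, let $h_k(t)$ be the $L^m$ norm of $\hat z$ on the slice $\{y\in\mQ:y_k=t\}$. The two-dimensional Gagliardo--Nirenberg inequality and H\"older's inequality give
\[
\int_{-1}^1h_k^2\le C\|\hat z\|_{L^2}^{4/m}\|\hat z\|_{H^1}^{2-4/m}\le\eps^3
\]
for large $N$, where $0<\eps=\eps(r)\to0$. Put $\Phi_k(t)=\int_0^t1_{\{h_k\le\eps\}}$, so that $|\Phi_k(t)-t|\le\eps$. For small $r$, the Lipschitz function $\hat\theta(y)=\theta^0(\Phi_1(y_1),\Phi_2(y_2),\Phi_3(y_3))$ has compact support in $\mQ$. It satisfies $|\hat\theta-\theta^0|\le C\eps$ and $|\partial_k\hat\theta|\le C1_{\{h_k(y_k)\le\eps\}}$. Hence $\|\hat z\otimes\nabla\hat\theta\|_{L^m}\le C\eps$.

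Let $\vartheta=\hat\theta((\cdot-x)/r)$, and correct the divergence of $\vartheta z_N$ with the Bogovskii operator of $\mQ_r$. We obtain a divergence-free $Y\in H^1_0(\mQ_r)$ such that
\[
DY=\vartheta Dz_N+e,\qquad\|e\|_{L^m}=o(r^{3/m}).
\]

\noindent$\bullet$ \emph{Correction on the particles.} Put
\[
\phi=Y-\sum_Gc_G,\qquad c_G=\mE_G\big(Y-\vartheta(x_G)z_N\big).
\]
Then $\phi\in V_N$. For large $N$, only groups contained in $\mQ_{2r}$ contribute, and $\phi$ is supported in $\mQ_{2r}$. The argument of $\mE_G$ has symmetric gradient $(\vartheta-\vartheta(x_G))Dz_N+e$, which equals $e$ on the particles. For the singletons, \eqref{E1} with $q=m$ and H\"older's inequality give
\[
\sum\|\nabla c_G\|_{L^2}^2\le C\Big(\sum_{x_i\in\mQ_{2r}}a^3\tau_i^s\Big)^{1/s}\|e\|_{L^m}^2=o(r^3).
\]
For a tight cluster, \eqref{E2} gives
\[
\|\nabla c_G\|_{L^2}^2\le Cr^{-2}a^2n_G^{6}\|Dz_N\|^2_{L^2(\mB_G)}+Cn_G^7a^{3/s}\|e\|^2_{L^m(\mB_G)} .
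\]
The centres are $2a$-separated, so $\sum_Gn_G^{-4}1_{\mB_G}\le C\sum_i(1+|\cdot-x_i|/a)^{-4}\le C$. The first terms thus add up to at most $Cr^{-2}a^2\max n_G^{10}\,\|Dz_N\|^2_{L^2(\mQ_{2r})}$, which tends to zero as $N\to\infty$ by \eqref{size}. The second terms add up to at most
\[
C\Big(\sum_Ga^3n_G^{11s}\Big)^{1/s}\Big(\sum_Gn_G^{-2m}\|e\|^m_{L^m(\mB_G)}\Big)^{2/m}=o(r^3).
\]
The supports of the $c_G$ have bounded overlap. Therefore $\|D\phi-\vartheta Dz_N\|_{L^2}=o(r^{3/2})$.

\medskip\noindent$\bullet$ \emph{Conclusion.} We deduce that
\[
\int\theta^0\Big(\frac{\cdot-x}r\Big)J_N:Dz_N=\int J_N:D\phi+o(r^3)=\int F_N\cdot\phi+o(r^3).
\]
The last integral is at most $\|F_N\|_{L^{6/5}(\mQ_{2r})}\|\phi\|_{L^6}=O(r^4)$, which proves \eqref{dc}. Without particles we take $\phi=Y$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec:proof1}

\noindent$\bullet$ \emph{Convergence.} Let $\mathcal D$ be a countable dense subset of $L^{6/5}$. After extraction, $\phi^\Psi_N\rightharpoonup\phi_\infty^\Psi$ in $H$ for all $\Psi\in\mathcal D$, hence for all $\Psi\in L^{6/5}$. The field $r_N-\phi_N^{g_N}$ does not depend on $g_N$, and we may assume that it converges weakly. Then $r_N$ has a weak limit $u_\lambda$ whenever $g_N\to g$. By Proposition \ref{prop:split} and Rellich's theorem, $u_N\to u_\lambda$ in $L^p_{loc}$ for $p<3$.

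\medskip\noindent$\bullet$ \emph{Definition of $A$ and $\Sigma$.} The fields $\phi^\Psi_\infty$, $\Psi\in\mathcal D$, span a dense subspace of $H$. Indeed, let $v$ be orthogonal to them, and let $v_N$ be its projection on $V_N$. Then $\int\Psi\cdot v_N=2\mu(\phi^\Psi_N,v)\to0$. So $v_N\rightharpoonup0$ and $(v_N,v_N)=(v_N,v)\to0$. By \eqref{Zd}, $(v,\psi)=\lim(v_N,\psi_N)=0$ for all $\psi$, so $v=0$.

By approximating fields equal to $E_kx$ on large balls, we see that the matrices $D\phi_\infty^\Psi(x)$, $\Psi\in\mathcal D$, span $\Sym$ for almost every $x$. Fix such a point, and take the first five-tuple, in some enumeration of $\mathcal D^5$, which yields a basis. Let $\chi^E$ be the linear combination of the five sequences $(\phi_N^\Psi)$ for which $D\chi_\infty^E(x)=E$. The sequence $\chi^E$ is admissible and $D\chi^E$ is a flux. We define
\[
F:A(x)E=\langle D\chi^E,D\chi^{F}\rangle_x,\qquad\Sigma(x):E=\langle S,D\chi^E\rangle_x .
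\]
These fields are measurable and do not depend on $g$. We have
\begin{equation}\label{Apos}
E:(A-I)E=\|D\chi^E-E\|_x^2\ge0,\qquad|A^{-1/2}\Sigma|\le\|S\|_x .
\end{equation}

\noindent$\bullet$ \emph{The effective equation.} By \eqref{rN}, $J_N=2\mu Dr_N+S^N$ is a flux. Let $r=(r_N)$ and $F=Du_\lambda(x)$. By \eqref{dc}, $\langle D\chi^E,Dr-D\chi^F\rangle_x=0$. Using \eqref{dc} again, every admissible $z$ with $Dz_\infty(x)=E$ satisfies
\begin{equation}\label{flux}
\langle J,Dz\rangle_x=\langle J,D\chi^E\rangle_x=(2\mu A\,Du_\lambda+\Sigma)(x):E .
\end{equation}
We test \eqref{rN} with $\psi_N$ and use \eqref{Zd}. The limit of $J_N:DZ^{E_k}_N\,dx$ is absolutely continuous, with density given by \eqref{flux}. Hence $\int(2\mu ADu_\lambda+\Sigma):D\psi=\int g\cdot\psi$, which is \eqref{exact}.

We also record an energy inequality. Test \eqref{rN} with $r_N$, and take $z=r$ in \eqref{flux}. The fields $S^N$ are supported in a fixed compact set, and the limit of $S^N:Dr_N\,dx$ is absolutely continuous. The singular part of the limit of $J_N:Dr_N\,dx$ and the mass lost at infinity are therefore nonnegative, and
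\begin{equation}\label{energy}
\int(2\mu A\,Du_\lambda+\Sigma):Du_\lambda\le\int g\cdot u_\lambda .
\end{equation}
Here $A^{1/2}Du_\lambda\in L^2$, because $\|D\chi^F\|_x\le\|Dr\|_x$.

\medskip\noindent$\bullet$ \emph{Upper bounds.} Let $|E|=1$ and $y=Z^E-\chi^E$, so that $Dy_\infty(x)=0$. By \eqref{dc} and \eqref{Zb},
\begin{equation}\label{defect}
\|Dy\|_x^2=\langle DZ^E-E,Dy\rangle_x\le C(\lambda\kappa)^{1/2}\|Dy\|_x .
\end{equation}
Moreover $E:AE=\|DZ^E\|_x^2-\|Dy\|_x^2$ and $\Sigma:E=\langle S,DZ^E\rangle_x-\langle S,Dy\rangle_x$. So \eqref{upper} follows from \eqref{Za} and \eqref{Zc}.

\medskip\noindent$\bullet$ \emph{Lower bound.} The next lemma, proved in Appendix \ref{appB}, says that the strain created on a particle by a close neighbour cannot be cancelled by the other particles.

\begin{lemma}\label{lem:nocancel}
For each $R\ge2$ there is $c_R>0$ such that, for every configuration of non-overlapping spheres, every $i$ with $d_i\le Ra$, and all constant matrices $M_1,\dots,M_5$,
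\[
\sum_{k}\int_{B_i}\Big|M_k+\sum_jDw[E_k](\cdot-x_j)\Big|^2\ge c_R|B_i| .
\]
\end{lemma}

Let $\Gamma$ be the orthogonal projection of $L^2(\R^3;\Sym)$ onto $\{Dv:v\in H\}$. It is a Fourier multiplier, whose symbol at $\xi$ is the projection onto the plane $\{\xi\otimes\eta+\eta\otimes\xi:\eta\perp\xi\}$. Hence $\Gamma$ is bounded on $L^q$ for $1<q<\infty$, and $\sum_kE_k:\Gamma(hE_k)=2h$ for scalar $h$.

Put $\varphi=\lambda\rho$ and $h_N=1_{\bigcup B_i}-\varphi$. Then $h_N\rightharpoonup0$ and $h_N^2\rightharpoonup\varphi(1-\varphi)$. Let $T^k_N=\Gamma(h_NE_k)$. The sequence $T^k-hE_k$ is a flux for the problem without particles. Proposition \ref{prop:dc} gives
\begin{gather*}
\sum_k\|T^k\|_x^2=\sum_k\langle hE_k,T^k\rangle_x=2\varphi(1-\varphi),\\
\langle T^k,D\chi^{E_k}-E_k\rangle_x=\langle hE_k,D\chi^{E_k}-E_k\rangle_x=-\varphi .
\end{gather*}
The last equality holds because $D\chi_N^{E_k}$ vanishes on the particles. Let $X^k=D\chi^{E_k}-E_k+\frac52T^k$. Expanding the squares and using \eqref{Apos}, we get
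\begin{equation}\label{HS}
\sum_k\|X^k\|_x^2=\tr(A-I)-25\varphi+\tfrac{25}2\varphi(1-\varphi)=\tr A'-\tfrac{25}2\varphi^2 .
\end{equation}
By \eqref{one}, $\frac52\Gamma(1_{B_j}E)=-Dw[E](\cdot-x_j)$. On the particles we therefore have
\[
-X^k_N=F_k+\sum_jDw[E_k](\cdot-x_j),\qquad F_k=E_k+\tfrac52\Gamma(\varphi E_k).
\]
The field $F_k\in L^2_{loc}$ does not depend on $N$. If $M_{k,i}$ is its mean over $B_i$, then $\sum_i\int_{B_i}|F_k-M_{k,i}|^2\to0$, by density of continuous functions. Lemma \ref{lem:nocancel} now gives
\[
\lim_N\sum_k\int\theta|X_N^k|^2\ge c_R\lambda\int\theta\rho_R\qquad\text{for all }\theta\in C_c,\ \theta\ge0 .
\]
Letting $\theta$ concentrate at $x$ and using \eqref{HS}, we obtain \eqref{lower}. \qed

\section{Proof of Theorems \ref{thm2} and \ref{thm3}}\label{sec:proof2}

Every accumulation point is a limit along a subsequence as in Theorem \ref{thm1}. Comparing \eqref{first} with \eqref{exact} gives
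\begin{equation}\label{R}
\langle\mR_\lambda|\psi\rangle=-\int_\mO(2\mu A'Du_\lambda+\Sigma'):D\psi .
\end{equation}
By \eqref{upper} and \eqref{lower}, $\lambda\rho^2\le C\kappa$. Since $|\mO|=\int\rho=1$, it follows that $\lambda\le C\|\kappa\|_{L^p}$ for all $p\ge1$. Let $u_0\in H$ be the Stokes flow with force $g$ and no particles. As $g$ is regular, $Du_0$ is bounded and continuous. Put $v=u_\lambda-u_0$.

\begin{proposition}\label{prop:R}
Under \eqref{H1} and \eqref{H3},
\begin{equation}\label{Av}
\|A'Dv\|_{L^1}\le C\min\big(\lambda\|\kappa\|_{L^1},\,\lambda^{(1+s)/2}\big),\qquad\|\mR_\lambda\|_{-1,1}\le C\lambda\|\kappa\|_{L^1}.
\end{equation}
Suppose in addition that $\|\kappa\|_{L^\infty}$ is bounded uniformly in $\lambda$. Then, for $2\le q<\infty$, $1\le p<\infty$ and small $\lambda$,
\begin{equation}\label{Rp}
\|Dv\|_{L^q}\le C\lambda,\qquad\|\mR_\lambda\|_{-1,p}\le C\lambda\|\kappa\|_{L^p}.
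\end{equation}
For $p>1$, the last bound also holds for $\|\nabla(u_\lambda-\bar u)\|_{L^p}$.
\end{proposition}

\begin{proof}
The stress $2\mu ADu_\lambda+\Sigma$ is integrable on $\mO$ and square integrable outside. By approximation, we can therefore test \eqref{exact} with $u_0$. Subtracting the result from \eqref{energy} gives
\[
2\mu\int ADv:Dv\le-\int\big(2\mu(A-I)Du_0+\Sigma\big):Dv .
\]
Since $A\ge I$ and $\lambda\rho\le1$, diagonalizing $A$ shows that $|A^{-1/2}A'|^2\le C\min(|A'|,|A'|^2)$. Together with \eqref{upper}, \eqref{Apos} and \eqref{Zc}, this gives $|A^{-1/2}(A-I)|^2+|A^{-1/2}\Sigma|^2\le C\lambda\kappa$. Hence $\|A^{1/2}Dv\|^2_{L^2}\le C\lambda\|\kappa\|_{L^1}$, and
\[
\|A'Dv\|_{L^1}^2\le C\lambda\|\kappa\|_{L^1}\int\min\big(\lambda\kappa,(\lambda\kappa)^2\big).
\]
As $1<s\le2$ and $\|\kappa\|_{L^s}\le C$, the first bound in \eqref{Av} follows. The second follows from \eqref{R} and \eqref{upper}.

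If $\kappa$ is bounded, then $|A-I|+|\Sigma|\le C\lambda1_\mO$. Equation \eqref{exact} reads
\[
Dv+\Gamma\big((A-I)Dv\big)=-\Gamma\big((A-I)Du_0+\Sigma/2\mu\big).
\]
For small $\lambda$, a Neumann series in $L^2\cap L^q$ gives $\|Dv\|_{L^q}\le C\lambda$. Therefore
\[
\|2\mu A'Du_\lambda+\Sigma'\|_{L^p}\le C\lambda\|\kappa\|_{L^p}+C\lambda^2\le C\lambda\|\kappa\|_{L^p},
\]
which proves \eqref{Rp}. For the last claim, apply the same argument to $X=D(u_\lambda-\bar u)$, which solves $X+\Gamma(\frac52\lambda\rho X)=-\Gamma(A'Du_\lambda+\Sigma'/2\mu)$, and use Korn's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Under \eqref{H2a} we have $\omega_i\le C(a/d_i)^3\le C$, so $\kappa\le C\rho$. The general bound thus follows from Proposition \ref{prop:R} and \eqref{kappa}. Assumption \eqref{H2} implies \eqref{H2a} for small $\lambda$, and $\omega_i\le C\lambda$. Under \eqref{H2b}, the proportion of indices with $(a/d_i)^3\ge t$ is at most $C(\lambda/t)^{\gamma/3}$. Hence
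\[
\bar\omega_p^p\le C\int_0^1t^{p-1}\min\big(1,(\lambda/t)^{\gamma/3}\big)\,dt\le C\big(\eps_{p,\gamma}(\lambda)/\lambda\big)^p .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $q_R(\lambda)=\limsup_N\frac1N\#\{i:d_i\le Ra\}$. H\"older's inequality gives $\bar\omega_1\le K^{1/s}(R^{-3}+q_R^{1-1/s})$. So (b) implies $\bar\omega_1\to0$, and (a) follows from Theorem \ref{thm2}.

Conversely, fix an integer $R$. For each $\lambda$, take a subsequence as in Theorem \ref{thm1} with $\int\rho_R=q_R(\lambda)$. Choose divergence-free $\psi^k\in C_c^\infty$ with $D\psi^k=E_k$ on $\mO$. Let $\mR^k_\lambda$ be the remainder for $g=-\mu\Delta\psi^k$, for which $u_0=\psi^k$. Let $\mR^0_\lambda$ be the remainder for $g=0$. By \eqref{R}, \eqref{Av} and \eqref{lower},
\[
\sum_{k=1}^5\langle\mR^0_\lambda-\mR_\lambda^k|\psi^k\rangle=2\mu\int\tr A'+O(\lambda^{(1+s)/2})\ge2\mu c_R\lambda\,q_R(\lambda)-C\lambda^{(1+s)/2}.
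\]
Under (a) the left-hand side is $o(\lambda)$, so $q_R(\lambda)\to0$.
\end{proof}

\section{Comments on the results}\label{sec:comments}

\subsection{Optimality of the rates: proof of Theorem \ref{thm4}(i)}

In the two examples $\mO=(0,1)^3$, and we write points as $x=(x^1,x^2,x^3)$. Let $E=e_1\otimes e_3+e_3\otimes e_1$. Take $f=1_\mO(x)f_0(\rp)$, where $f_0$ is a bounded probability density such that $\sigma_1:E\ne0$ on $\mO$.

Let $N=2L^{-3}$ with $1/L$ an integer, and divide $\mO$ into cubes of side $L$. In the cube with centre $c$ we place two particles at
\[
x_\pm=c\pm\tfrac d2e_3,\qquad d=\max\big(Ma,\ \eta_0(c^1)^{1/\gamma}L\big).
\]
Here $M\ge8b$ is large and $\eta_0\le1/16$ is small. We choose the orientations so that \eqref{H1} holds. For small $\lambda$ we have $d\le\eta_0L$, so $d_i=d$ for both particles. Then \eqref{H2a} and \eqref{H2b} hold. The choice $\gamma=\infty$ gives \eqref{H2}. We have $(a/d)^3=\nu(c)$, where
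\[
\nu(x)=\min\Big(M^{-3},\ \frac{3\lambda}{8\pi\eta_0^3}(x^1)^{-3/\gamma}\Big)1_\mO(x).
\]
Thus $\kappa\le2\nu$ and $\lambda\le C\eta_0^3\nu$ on $\mO$. A direct computation shows that $\lambda\|\nu\|_{L^p}$ is comparable to $\eps_{p,\gamma}(\lambda)$, with $\eps_{p,\infty}=\lambda^2$. We claim that, with constants independent of $M$ and $\eta_0$,
\begin{equation}\label{claim}
\Sigma':E=-\tfrac52\lambda\nu\,\sigma_1:E+O\big(\lambda\nu^{4/3}+\lambda^{3/2}\nu^{1/2}\big).
\end{equation}

Fix a cube. Let $\hat w$ be the element of $H$ of least norm with $D\hat w=-E$ on its two particles. It is orthogonal to the fields that are rigid on both. By \eqref{ext} and the Riesz theorem, $D\hat w=\Gamma F$, with $F$ supported in the two particles and $\|F\|_{L^1}\le Ca^3$. So $|\nabla^k\hat w|\le Ca^3|x-c|^{-2-k}$ for $|x-c|\ge2d$ and $k=0,1$.

We truncate $\hat w$ between the radii $L/4$ and $L/2$, as in Proposition \ref{prop:Z}. Summing over the cubes and adding $Ex$ gives an admissible sequence $\hat Z$ with limit $Ex$. Estimate \eqref{res} holds with $a^6L^{-3}$ in place of $a^3\omega_G$, so \eqref{Zb} holds for $\hat Z$ with $\lambda^2$ in place of $\lambda\kappa$. As in \eqref{defect}, $\|D\hat Z-D\chi^E\|_x\le C\lambda$. Therefore
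\[
\Sigma:E=\langle S,D\hat Z\rangle_x+O(\lambda^{3/2}\nu^{1/2}).
\]
Since $\hat Z_N$ is orthogonal to $X_i$, we have $\int S_i:D\hat Z_N=-\ell_i(Ex+\hat w)$ for the two particles of the cube.

It remains to compute this quantity. The field $Dw[E]$ is even, and the formula for $w[E]$ gives
\[
E':=Dw[E](de_3)=-\tfrac52\nu E+O(\nu^{5/3}).
\]
The field $\hat w-\sum_\pm w[E+E'](\cdot-x_\pm)$ is orthogonal to the fields that are rigid on both particles, and its strain on them is $O(\nu^{4/3})$. By \eqref{ext}, its norm in $H$ is $O(a^{3/2}\nu^{4/3})$. Consider now
\[
(Ex+\hat w)-\big((E+E')x+w[E+E'](\cdot-x_i)\big).
\]
This field is rigid on $B_i$ and solves the homogeneous Stokes equations in the rest of $B(x_i,ba)$. Its strain is $O(a^{3/2}\nu^{4/3})$ in $L^2(B(x_i,ba))$. By \eqref{crude} and \eqref{work},
\[
-\ell_i(Ex+\hat w)=\frac\lambda N\Big(\alpha\mJ\big(1-\tfrac52\nu\big)E:\rp_i\otimes\rp_i+O(\nu^{4/3})\Big).
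\]
Summing over $i$ proves \eqref{claim}.

The error in \eqref{claim} is $O((M^{-1}+\eta_0^{3/2})\lambda\nu)$. We fix $M$ and $\eta_0$ so that $\Sigma':E$ has a constant sign on $\mO$ and $|\Sigma':E|\ge c\lambda\nu$. Let $\psi=\curl(\zeta(x)\Phi(x^1)e_2)$, where $\zeta\in C_c^\infty$ equals $1$ on $\mO$, $\Phi''=\nu^{p-1}1_{(0,1)}$ and $\Phi(0)=\Phi'(0)=0$. Then $D\psi=\frac12\nu^{p-1}E$ on $\mO$, and $\|D\psi\|_{L^{p'}}\le C\|\nu\|_{L^p}^{p-1}$. As $g=0$, \eqref{upper} and \eqref{Rp} give
\[
\|A'Du_\lambda\|_{L^p}\le\|A'\|_{L^{2p}}\|Du_\lambda\|_{L^{2p}}\le C\lambda^2\|\nu\|_{L^{2p}}=o(\lambda^2).
\]
Using mollifications of $\psi$ in \eqref{R}, we conclude that $\|\mR_\lambda\|_{-1,p}\ge c\lambda\|\nu\|_{L^p}$. \qed

\subsection{Optimality of the moment: proof of Theorem \ref{thm4}(ii)}

Let $\Lambda$ be a large constant and $h=a^2/\Lambda$. We place particles with orientation $e_3$ at those points $x_{kl}=(k(2a+h),4al,-1)$, $k,l\in\mathbb Z$, which lie in the square $P=[0,1]^2\times\{-1\}$. This uses $O(a^{-2})=o(N)$ particles. We place the others on a cubic lattice of $\mO$ with mesh $1/\lceil N^{1/3}\rceil$, with equidistributed orientations. On the square $\tau_i\le C\Lambda/a$, and on the lattice $\tau_i\le2$ and $\omega_i\le C\lambda$. So \eqref{H1}, condition (b) and the stated moment bounds hold.

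For $v\in V_N$, put $J_{kl}=v_1(x_{k+1,l})-v_1(x_{kl})$. We use the lubrication bound
\begin{equation}\label{lub}
\frac{a^2}h|J_{kl}|^2\le C\int_{B(x_{kl},5a)}|\nabla v|^2 .
\end{equation}
To prove it, take $a=1$, put the origin at the midpoint of the two particles, and subtract from $v$ the rigid motion of the first one. For $r\le\sqrt h$, the ends of the cylinder $\mathcal C_r=\{|x^1|<2h,\ |(x^2,x^3)|<r\}$ lie in the particles. The fluxes of $v$ through them are $0$ and $\pi r^2J_{kl}$. By incompressibility, $\pi r^2|J_{kl}|$ is at most the integral of $|v|$ over the lateral boundary. We integrate in $r$ and use Poincar\'e's inequality in $x^1$:
\[
h^{3/2}|J_{kl}|\le C\int_{\mathcal C_{\sqrt h}}|v|\le Ch\int_{\mathcal C_{\sqrt h}}|\nabla v|\le Ch^2\|\nabla v\|_{L^2(\mathcal C_{\sqrt h})}.
\]
This is \eqref{lub}.

Fix a nonzero $\theta\in C_c^\infty((0,1)^2)$. The linear form $\mathcal L(v)=\int_Pv_1\,\partial_1\theta$ is continuous on $H$. Tile the plane by rectangles centred at the $x_{kl}$, and replace $v_1$ by $v_1(x_{kl})$ on each of them. As $v_1(x_{kl})$ is the mean of $v_1$ over the particle, the trace and Poincar\'e inequalities bound the total error by $Ca^{1/2}\|\nabla v\|_{L^2}$. A summation by parts in $k$ and \eqref{lub} then give
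\[
|\mathcal L(v)|\le Ca\sum_{k,l}|J_{kl}|+Ca^{1/2}\|\nabla v\|_{L^2}\le C(\Lambda^{-1/2}+a^{1/2})\|\nabla v\|_{L^2}.
\]
Choose $g\in C_c^\infty$ with $\mathcal L(u_0)=1$. Since $\|\nabla u_N\|_{L^2}\le C\|g_N\|_{L^{6/5}}$, we can fix $\Lambda$ so that $|\mathcal L(u_\lambda)|\le\frac12$ for all small $\lambda$. Thus $\|D(u_\lambda-u_0)\|_{L^2}\ge c$, whereas $\|D(\bar u-u_0)\|_{L^2}=O(\lambda)$.

Finally, the absolutely continuous part of the limit of $\frac1N\sum_i\omega_i\delta_{x_i}$ has density $O(\lambda)1_\mO$. With this density as $\kappa$, \eqref{exact} and \eqref{upper} would give $\|D(u_\lambda-u_0)\|_{L^2}=O(\lambda)$, which is false. \qed

\subsection{Random hard spheres}\label{sec:random}

Consider a stationary ergodic process of non-overlapping unit spheres with small volume fraction $\lambda$, whose $k$-point correlation functions are bounded by $(C\lambda)^k$. The hard-sphere Gibbs process at low density is an example. Give the spheres independent orientations with a common bounded density, rescale by $a\to0$, and keep those centred in a smooth domain $\mO$. Then $\frac43\pi a^3N\to\lambda$, which is all that the proofs use.

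For a typical particle, before rescaling, the bound on the correlation functions gives
\[
\mathbb P(d\le r)\le C\lambda r^3,\qquad\mathbb P(n>k)\le(C\lambda)^k,\qquad\mathbb P(\varrho\le r)\le C\lambda^2r^2\ \text{ for }r<\min(1,\beta-1).
\]
For the second bound, count the trees on $k+1$ vertices. For the third, note that two other centres must lie at a distance between $1-r$ and $1+r$ from the point force. By the ergodic theorem, almost surely \eqref{H1} holds, \eqref{H3} holds with $s=\frac32$, and $\kappa\le C\lambda|\log\lambda|$. Proposition \ref{prop:R} gives
\[
\|\mR_\lambda\|_{-1,p}\le C\lambda^2|\log\lambda|\qquad\text{for all }1\le p<\infty,
\]
with no gap required between the swimmers. For passive suspensions, bounds of this order on the effective viscosity are due to \cite{DG2}.

\appendix

\section{Proof of Lemma \ref{lem:ext}}\label{appA}

Take $a=1$. Let $\mB=B_i$ for a singleton, and let $\mB=\mB_G$ and $q=2$ for a tight cluster. Let $R$ be the radius of $\mB$, and let $\tilde y$ be given by \eqref{ext}. The potential $\Xi=\curl(-\Delta)^{-1}\tilde y$ satisfies $\curl\Xi=\tilde y$ and
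\[
\|\nabla^k\Xi\|_{L^q(2\mB)}\le CR^{2-k}e\quad(k=0,1,2),\qquad e:=\|Dy\|_{L^q(\mB)}.
\]
We will set $\mE_Gy=\curl(\zeta\Xi)$, where $\zeta$ equals $1$ on the particles of $G$ and $0$ on the others. Fix $\zeta_0\in C_c^\infty(B(0,2))$ equal to $1$ on $B(0,1)$.

For a tight cluster, take $\zeta=1-\prod_{i\in G}(1-\zeta_0(\cdot-x_i))$. It vanishes on the other particles, by the definition of a cluster. Its first two derivatives are bounded, and \eqref{E2} follows.

For a singleton, let $x_i=0$ and $h=\min(d_i-2,1)$, so that $1/h\le3\tau_i$. Since $q>3$, $\|\Xi\|_{C^1(B(0,2))}\le Ce$. For each $j\ne i$ with $|x_j|<3$, let $\xi_j=x_j/|x_j|$. For two distinct such indices,
\[
4\le|x_j-x_k|^2=(|x_j|-|x_k|)^2+|x_j||x_k||\xi_j-\xi_k|^2\le1+9|\xi_j-\xi_k|^2 .
\]
So the $\xi_j$ are more than $\frac12$ apart. We subtract from $\Xi$ the gradient of $\sum_j\zeta_0(4(x-\xi_j))\,\Xi(\xi_j)\cdot(x-\xi_j)$. This preserves $\curl\Xi$ and the bounds, and gives $\Xi(\xi_j)=0$ for all $j$. Put
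\[
\delta_j(x)=h+|x-\xi_j|^2,\qquad\zeta=\zeta_0\prod_j\zeta_j,\qquad\zeta_j(x)=\Theta\Big(\frac{|x|-1}{\delta_j(x)}\Big),
\]
where $\Theta$ is smooth, equal to $1$ on $(-\infty,\frac18]$ and to $0$ on $[\frac14,\infty)$. Then $\zeta=1$ on $B_i$. If $x\in B_j\cap B(0,2)$, then $x\cdot\xi_j\ge1+h$, so $|x|^2-1\ge\delta_j$ and $|x|-1\ge\delta_j/3$. Hence $\zeta$ vanishes on all other particles.

In $B(0,2)$ we have $|\nabla^k\zeta_j|\le C\delta_j^{-k}1_{\mathcal A_j}$ for $k=1,2$, where $\mathcal A_j=\{0\le|x|-1\le\delta_j\}\cap B(0,2)$. We also have $|\Xi|\le Ce\,\delta_j^{1/2}$ for each $j$. Therefore
\[
|\nabla^2(\zeta\Xi)|\le C|\nabla^2\Xi|+Ce\Big(1+\sum_j\delta_j^{-3/2}1_{\mathcal A_j}\Big).
\]
The part of $\mathcal A_j$ where $\delta_j\le t$ has volume at most $Ct^2$. Summing over dyadic $t\ge h$ gives $\int_{\mathcal A_j}\delta_j^{-3}\le C/h$. This proves \eqref{E1}. \qed

\section{Proof of Lemma \ref{lem:nocancel}}\label{appB}

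Take $a=1$ and $x_i=0$, and let $\Phi=\sum_{j\ne i}|\cdot-x_j|^{-1}$. In $B(0,1)$ the term $j=i$ is constant. The field $M_k+\sum_jDw[E_k](\cdot-x_j)$ is thus biharmonic there, with Laplacian $-\frac53\nabla^2(E_k:\nabla^2\Phi)$. As $\Phi$ is harmonic, these five Laplacians control $\nabla^4\Phi$. By interior estimates, the left-hand side in the lemma is at least $c\|\nabla^4\Phi\|^2_{L^2(B(0,1/2))}$.

Suppose that this quantity tends to zero along a sequence of configurations with $d_i\le R$. After extraction, the sets $\{x_j:j\ne i\}$ converge locally to a $2$-separated set $\mathcal P\subset\{|x|\ge2\}$. This set is not empty, because $d_i\le R$. Since $\nabla^4|x|^{-1}=O(|x|^{-5})$, the contribution of the distant points is small, uniformly over $2$-separated sets. So $\nabla^4\Phi$ converges on $B(0,1/2)$ to
\[
T(x)=\sum_{z\in\mathcal P}\nabla^4|x-z|^{-1}.
\]
This series converges locally uniformly on the connected open set $\R^3\setminus\mathcal P$, and its sum is harmonic there. It vanishes on $B(0,1/2)$, hence everywhere by analyticity. But near a point of $\mathcal P$, one term is unbounded while the sum of the others is bounded. This is a contradiction. \qed

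\end{document}
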